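# Divergent Thermal Conductivity of Nanowires and Nanoribbons with Anharmonic Side Phonon Leads

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that heat conduction is anomalous in a phonon waveguide with harmonic longitudinal bonds and finite, anharmonic, randomly distributed side leads. The core may have any width, and the bulk dynamics is Hamiltonian. Between thermostats at any two different temperatures, the conductivity of a waveguide of length $N$ is at least of order $N^{1/3}$, uniformly in the observation time beyond $N^2$. This holds for leads with bounded extension and for leads with bounded anharmonic forces. For Fermi–Pasta–Ulam leads we obtain the bound $N^{2/7}$ on the diffusive time scale. The Green–Kubo integral with cutoff time $1/\lambda$ is at least of order $\lambda^{-1/2}$, for a class of leads that includes the Fermi–Pasta–Ulam and Toda ones. The length-independent conductivity predicted for the side-lead model therefore does not survive in long waveguides whose leads are finite.

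---

Rough silicon nanowires conduct heat far less well than smooth ones [1,2], which has made surface disorder a tool in the design of thermoelectrics. Kosevich and Savin [3], building on Ref. [4], modeled a rough layer by side phonon leads (SPLs), which are anharmonic chains attached to a harmonic waveguide. They assumed that a wave entering an SPL never returns coherently, and deduced a finite, length-independent thermal conductivity (TC). They supported this by simulations of rough ribbons and wires, which also suggested that purely harmonic samples are thermal insulators. Later simulations confirmed a strong suppression of TC by rough edges [5], and found that it weakens in the low-temperature quantum regime, where long waves dominate [6].

A waveguide with finite SPLs, however, conserves its total momentum. Hydrodynamic theories predict a divergent TC for such systems [7,8], and simulations of anharmonic chains mostly agree [9]. Proofs are available for solvable models. The disordered harmonic chain has TC of order $N^{1/2}$ between harmonic reservoirs [10,11], and of order $N^{-1/2}$ with clamped ends and Langevin thermostats [12]. The harmonic chain with momentum-conserving noise has a divergent Green–Kubo integral [13]. For anharmonic Hamiltonian chains, Doyon [14] bounded the superdiffusion exponent under assumptions on the decay of correlations. Eckmann, Pillet and Rey-Bellet [15] proved that the stationary flux is positive in a class of such chains, without a bound in terms of the length. We have found no published proof that the stationary TC diverges in an anharmonic lattice with Hamiltonian bulk dynamics.

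In this Letter we give such a proof for the SPL model, and we also prove that its Green–Kubo integral diverges. We assume neither ergodicity, nor local equilibrium, nor weak anharmonicity.

The mechanism is as follows. The no-return assumption requires an SPL longer than the phonon mean free path in it. That path grows as $\omega^{-2}$, so the assumption fails for any finite lead at low frequency. There the lead acts as an added mass, up to a force that is the second time derivative of an internal coordinate. The factor $\omega^2$ in this force keeps a band of long waves transparent, however chaotic the leads are. This band carries the noise of the hot thermostat to the cold end, which produces entropy and hence requires a heat flux.

We use two known ideas. The first is that entropy production is the relative entropy between forward and reversed trajectories [16], so that any observed signal bounds it from below [17,18]. The second is to bound a Green–Kubo integral by almost conserved quantities [19], in particular quadratic ones [14,20]. What is new here is their combination with the exact identity (2) below, which controls the anharmonic terms without perturbation theory.

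**Analytical model of a waveguide with finite side phonon leads.** The waveguide has $N$ cross-sections. Each contains $M_0$ core atoms of mass $m$ and finitely many side atoms. As in Ref. [3], atom $i$ has a scalar displacement $u_i$ and momentum $p_i$. Let $x_n$ be the mean displacement of the core atoms of section $n$. Let $z_n$ be the vector of the relative displacements $z_i=u_i-x_n$ of all atoms of that section; its core components sum to zero. The Hamiltonian is

$$
H=\sum_i\frac{p_i^2}{2m_i}+\frac K2\sum_{n=1}^{N-1}\sum_{a=1}^{M_0}(u_{a,n+1}-u_{a,n})^2+\sum_{n=1}^N W_n(z_n). \tag{1}
$$

The potential $W_n$ contains the transverse bonds of the core and all bonds of the SPLs, which may be branched. The case $M_0=1$ with one side chain is the analytical model of Ref. [3] with finite leads.

The type of a section consists of its side masses and its potential. Types are drawn independently from a finite list, which may have only one entry. Each $W$ is nonnegative and twice continuously differentiable on an open domain containing $z=0$, and the sets $\{W\le E\}$ are compact.

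Let $\mu_n$ and $P_n$ be the total mass and momentum of section $n$, and put

$$
v_n=\dot x_n,\qquad s_n=x_{n+1}-x_n,\qquad Y_n=\sum_{i\in n}m_iz_i .
$$

We choose units in which $KM_0=1$ and the mean of $\mu_n$ is 1. The longitudinal energy is then $\frac12\sum s_n^2+\frac K2\sum(z_{a,n+1}-z_{a,n})^2$. We use $(p,s,z)$ as phase-space coordinates. The forces derived from $W_n$ sum to zero within a section, so that exactly

$$
\dot P_n=s_n-s_{n-1},\qquad \dot s_n=v_{n+1}-v_n,\qquad P_n=\mu_nv_n+\dot Y_n . \tag{2}
$$

All anharmonicity enters through $Y_n$. For an isolated waveguide $s_0=s_N=0$.

We define TC in two ways. In the direct method, each core atom of the first and last sections feels a friction $-\gamma\dot u_i$ and an independent white noise of intensity $2\gamma T_+$ or $2\gamma T_-$, respectively, where $T_+>T_->0$. With $\Gamma=M_0\gamma$, Eq. (2) holds with

$$
s_0=\Gamma v_1-\xi_+,\qquad s_N=\xi_--\Gamma v_N, \tag{3}
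$$

where $\xi_\pm$ are white noises of intensity $2\Gamma T_\pm$. The initial state is the Gibbs state at inverse temperature $\beta_0=(\beta_++\beta_-)/2$, where $\beta_\pm=1/T_\pm$.

Let $q_\pm(t)$ be the heat received from the two thermostats up to time $t$, and let $Q(t)=\langle q_+-q_-\rangle/2$. Brackets denote averages at fixed disorder. The time-averaged flux, the TC and the mean-square deformation of the leads are

$$
J=\frac2{t^2}\int_0^tQ\,dt',\qquad
\kappa(N,t)=\frac{NJ}{T_+-T_-},\qquad
\mathcal Y=\frac1{Nt}\int_0^t\sum_n\langle Y_n^2\rangle\,dt' .
$$

If $Q(t)/t$ tends to a stationary flux, then $J$ tends to the same value. In a conductor obeying the heat equation, $\kappa(N,t)$ stays bounded for $t\ge N^2$.

Below, $c$ and $C$ are positive constants that may change from line to line. They depend only on the parameters of the model and the temperatures.

**Theorem 1.** *Suppose that every type satisfies $W\ge c|z|^q-C$ for some $q\ge2$. For almost every sequence of types, all sufficiently large $N$ and all $t\ge N^2$,*

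$$
\kappa(N,t)^3\,(1+\mathcal Y)\ge cN . \tag{4}
$$

*Moreover, the following bounds hold.*

*(a) If the domain of each $W$ is bounded, as for finitely extensible bonds, then $\kappa(N,t)\ge cN^{1/3}$.*

*(b) If each $W$ is a positive definite quadratic form plus a function $\widetilde W$ with $|\nabla\widetilde W|\le b$, then $\kappa(N,t)\ge cN^{1/3}$. For $b=0$, $\kappa(N,t)\ge c\,(N/\ln N)^{1/2}$.*

*(c) In general, $\kappa(N,t)\ge c\,(N^{q+4}/t^2)^{1/(3q+2)}$ for $N^2\le t\le N^{2+q/2}$.*

The bounds (a) and (b) are uniform in $t$, so they hold for the stationary TC whenever that limit exists. For Fermi–Pasta–Ulam (FPU) bonds $q=4$, and (c) reads $\kappa\ge c(N^4/t)^{1/7}$, which is $cN^{2/7}$ at $t=N^2$. By Eq. (4), a bounded stationary TC with FPU leads would require their mean-square deformation to grow at least in proportion to $N$.

In the Green–Kubo method the waveguide is isolated and in the Gibbs state at temperature $T$. We set

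$$
\mathcal J=-\frac K2\sum_{n,a}(u_{a,n+1}-u_{a,n})(\dot u_{a,n}+\dot u_{a,n+1}),
$$

$$
\kappa_{GK}(N,\lambda)=\frac1{NT^2}\int_0^\infty e^{-\lambda t}\langle\mathcal J(t)\mathcal J(0)\rangle\,dt .
$$

**Theorem 2.** *Let $T>0$. Suppose either that $M_0=1$ and $\int(1+|z|^4)e^{-W/T}dz<\infty$ for every type, or that $M_0$ is arbitrary and every $W$ is uniformly convex. Then, for almost every sequence of types and all sufficiently small $\lambda>0$,*

$$
\liminf_{N\to\infty}\kappa_{GK}(N,\lambda)\ge c\,\lambda^{-1/2}. \tag{5}
$$

The first alternative includes FPU and Toda leads of any finite length. The second includes ribbons and wires of any width whose transverse and side bonds have the potential $\rho^2/2+\rho^4/4$.

**Transparency of the waveguide with rigid leads.** If $Y_n$ is dropped, a solution $(\alpha_n,\sigma_n)e^{i\omega t}$ of Eq. (2) for $(v_n,s_n)$ obeys

$$
\sigma_n-\sigma_{n-1}=i\omega\mu_n\alpha_n,\qquad \alpha_{n+1}-\alpha_n=i\omega\sigma_n . \tag{6}
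$$

Each of these two steps preserves $\mathrm{Re}\,\bar\alpha\sigma$. Together they map $(\alpha_n,\sigma_{n-1})$ to $(\alpha_{n+1},\sigma_n)$ by the matrix

$$
A_n=\begin{pmatrix}1-\omega^2\mu_n&i\omega\\ i\omega\mu_n&1\end{pmatrix},\qquad\det A_n=1 .
$$

Call an interval of sections *transparent* at $\omega$ if $\|A_n\cdots A_j\|\le24$ for all $j\le n$ in it. The following lemma is a form of the familiar $\omega^{-2}$ law for the localization length [21].

**Lemma.** *For $0<\omega\le1$, an interval of $\ell$ sections is transparent with probability at least $1-Ce^{-c/(\ell\omega^2)}$. There is also an $\varepsilon_0>0$ such that, almost surely and for all large $N$, the whole waveguide is transparent at every frequency $0\le\omega\le\Omega_N=\varepsilon_0(N\ln N)^{-1/2}$.*

*Proof.* Let $A$ be the matrix with $\mu_n=1$. In the variables $(\alpha,y)$ with $y=\sigma/i$, it is real and preserves the form $\alpha^2+y^2+\omega\alpha y$. Hence $\|A^n\|\le\sqrt3$ for all integers $n$.

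We have $A_n=A[1+i\omega(\mu_n-1)B]$, where the only nonzero entry of $B$ is $B_{21}=1$. Therefore $X_n=A^{-n}A_n\cdots A_1$ is a matrix martingale with increments bounded by $C\omega\|X_{n-1}\|$. Stop it when $\|X_n-1\|$ first exceeds 1, and apply Azuma's maximal inequality to its entries. The probability of stopping within $\ell$ steps is at most $Ce^{-c/(\ell\omega^2)}$.

If it does not stop, then $\|A_n\cdots A_1\|\le2\sqrt3$ for all $n\le\ell$. A $2\times2$ matrix with unit determinant has the same norm as its inverse, so all the products $A_n\cdots A_j$ have norm at most 12. This proves the first statement.

Expanding in the differences $A_n(\omega')-A_n(\omega)$ bounds the same products at $\omega'$ by $12(1+C|\omega'-\omega|)^\ell$. For the second statement it therefore suffices to have the bound 12 on a grid of at most $CN$ frequencies. The probability that this fails is at most $CN^{1-c/\varepsilon_0^2}$, which is summable for small $\varepsilon_0$. The Borel–Cantelli lemma completes the proof. ∎

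**TC of the waveguide between two thermostats.** We prove Theorem 1 in four steps. The disorder is fixed, and $N$ is large enough for the Lemma to apply.

*Step 1: entropy production.* Let $\mathbb P$ be the law of the trajectory on $[0,t]$. Let $\mathbb P'$ be its image under the reversal $t'\to t-t'$, $p\to-p$. We recall the derivation of the standard formula for their relative entropy [16].

Consider the same noisy dynamics without friction, started from Lebesgue measure. For fixed noise its flow preserves volume, and a reversed trajectory solves the same equations with reversed noise. Its path measure $\mathbb R$ is therefore invariant under reversal. Neither dynamics explodes, since the generator applied to $H$ is bounded above.

The heat $q_\pm$ is the Stratonovich integral of the thermostat forces against the velocities. Girsanov's formula thus gives

$$
\ln\frac{d\mathbb P}{d\mathbb R}=-\beta_0H(0)-\tfrac12(\beta_+q_++\beta_-q_-)+(\text{terms even under reversal}).
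$$

The $q_\pm$ are odd under reversal, and $H(t)-H(0)=q_++q_-$. Consequently

$$
\Sigma(t):=\Big\langle\ln\frac{d\mathbb P}{d\mathbb P'}\Big\rangle=(\beta_--\beta_+)\,Q(t)\ge0 . \tag{7}
$$

For every nonnegative functional $F$, the entropy inequality states that

$$
\Sigma(t)\ge\langle F\rangle-\ln\mathbb E_{\mathbb P'}e^F. \tag{8}
$$

Take $F=\beta_0H(t)/2$. Under $\mathbb P'$ the final state is Gibbsian, so $\mathbb E_{\mathbb P'}e^F$ is the ratio of partition functions $Z(\beta_0/2)/Z(\beta_0)$. This ratio is at most $e^{CN}$: drop the coupling between different $z_n$ in the numerator, and restrict each $z_n$ to a small ball in the denominator. Hence $\langle H(t)\rangle\le C[N+\Sigma(t)]$.

Define $\bar\Sigma=t^{-1}\int_0^t\Sigma\,dt'$, which equals $(\beta_--\beta_+)tJ/2$. We obtain

$$
e:=1+\frac1{Nt}\int_0^t\langle H\rangle\,dt'\le C\Big(1+\frac{\bar\Sigma}N\Big). \tag{9}
$$

*Step 2: transmission of long waves.* Let $\chi(t')=\sqrt{2/t}\,\sin(\pi t'/t)$, and for a signal $X$ put

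$$
\hat X=\int_0^t\chi\,e^{-i\omega t'}X\,dt',\qquad \check X=\int_0^t\dot\chi\,e^{-i\omega t'}X\,dt' .
$$

The transform of $\dot X$ is $i\omega\hat X-\check X$. Fix $\Omega\le\Omega_N$, and use the frequencies $\omega_k=4\pi k/t$ with $1\le k\le L=\lfloor\Omega t/4\pi\rfloor$.

The functions $\chi e^{\pm i\omega_kt'}$ are orthonormal. The transforms of a white noise at these frequencies are therefore independent circular Gaussian variables. The functions $\dot\chi e^{i\omega_kt'}$ are orthogonal with norm $\pi/t$. Bessel's inequality gives

$$
\sum_k|\hat X|^2\le\int_0^tX^2dt',\qquad \sum_k|\check X|^2\le\frac{\pi^2}{t^2}\int_0^tX^2dt' . \tag{10}
$$

Transforming Eq. (2), we find Eq. (6) with sources:

$$
\begin{aligned}
\hat s_n-\hat s_{n-1}&=i\omega\mu_n\hat v_n+a_n, & a_n&=-\omega^2\hat Y_n-i\omega\check Y_n-\check P_n,\\
\hat v_{n+1}-\hat v_n&=i\omega\hat s_n-\check s_n .
\end{aligned} \tag{11}
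$$

Let $D=\sum_{n\le N}|a_n|+\sum_{n<N}|\check s_n|$. By transparency,

$$
(\hat v_N,\hat s_N)=\mathcal T(\hat v_1,\hat s_0)+O(D),
$$

where $\mathcal T$ is a deterministic matrix with $\|\mathcal T\|\le C$ that preserves $\mathrm{Re}\,\bar vs$.

Introduce the outgoing signals $\eta_+=-s_0-\Gamma v_1$ and $\eta_-=s_N-\Gamma v_N$. By Eq. (3),

$$
|\hat\xi_+|^2-|\hat\eta_+|^2=-4\Gamma\,\mathrm{Re}\,\bar{\hat v}_1\hat s_0,\qquad
|\hat\eta_-|^2-|\hat\xi_-|^2=-4\Gamma\,\mathrm{Re}\,\bar{\hat v}_N\hat s_N .
$$

Thus $(\hat\eta_-,\hat\xi_-)=S(\hat\xi_+,\hat\eta_+)+O(D)$, where $S$ is bounded and preserves the form $|w_1|^2-|w_2|^2$. In particular $|\det S|=1$ and $|S_{22}|^2=1+|S_{12}|^2$. Solving the second row for $\hat\eta_+$ and substituting in the first gives

$$
\hat\eta_-=\tau\hat\xi_++\rho\hat\xi_-+O(D),\qquad|\tau|^2+|\rho|^2=1,\qquad|\tau|\ge c, \tag{12}
$$

with $\tau=\det S/S_{22}$ and $\rho=S_{12}/S_{22}$. The same elimination bounds $(\hat v_1,\hat s_0)$, and transparency then gives

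$$
\max_n|\hat v_n|\le C\big(|\hat\xi_+|+|\hat\xi_-|+D\big). \tag{13}
$$

Finally, $\sum_n(Y_n^2+P_n^2)+\sum_{0<n<N}s_n^2\le C(N+H)$. The Cauchy–Schwarz inequality in $n$ and Eq. (10) therefore yield

$$
\sum_k\langle D^2\rangle\le CN^2\big(\Omega^4t\,\mathcal Y+e/t\big). \tag{14}
$$

*Step 3: the outgoing signal is too hot.* Time reversal preserves the thermostat force $s_N$ and changes the sign of $v_N$. It therefore exchanges $\xi_-=s_N+\Gamma v_N$ with $\eta_-$. So under $\mathbb P'$ the signal $\eta_-$ is white noise at temperature $T_-$, and the variables

$$
\zeta_k=\frac{|\hat\eta_-(\omega_k)|^2}{2\Gamma T_-}
$$

are independent and exponentially distributed with mean 1.

Under $\mathbb P$, the first two terms of Eq. (12) have mean square $2\Gamma(|\tau|^2T_++|\rho|^2T_-)$. This is at least $2\Gamma T_-(1+\delta)$ for a constant $\delta>0$. Since $|w+d|^2\ge(1-\theta)|w|^2-|d|^2/\theta$ for $0<\theta<1$, we get

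$$
\langle\zeta_k\rangle\ge(1-\theta)(1+\delta)-C\langle D^2\rangle/\theta .
$$

Apply Eq. (8) with $F=\nu\sum_k\zeta_k$, for which $\mathbb E_{\mathbb P'}e^F=(1-\nu)^{-L}$. Fix $\theta$ and then $\nu$ so small that $\nu(1-\theta)(1+\delta)+\ln(1-\nu)>0$. The result is

$$
\Sigma(t)\ge cL-C\sum_k\langle D^2\rangle . \tag{15}
$$

*Step 4: choice of the band.* Apply Eqs. (14) and (15) with each final time in $[t/2,t]$, keeping the same $\Omega$. The quantities $t\mathcal Y$ and $te$ are nondecreasing in $t$, and $\Sigma\ge0$. Averaging over the final time gives

$$
\bar\Sigma\ge c\,\Omega t-CN^2\Omega^4t\,\mathcal Y-CN^2e/t-C .
$$

For $t\ge N^2$, Eq. (9) shows that $N^2e/t\le C(1+\bar\Sigma)$. Hence

$$
\bar\Sigma+1\ge c\,\Omega t-CN^2\Omega^4t\,\mathcal Y . \tag{16}
$$

Choose $\Omega=\varepsilon[N^2(1+\mathcal Y)]^{-1/3}$ with a small fixed $\varepsilon$. For large $N$ this is below $\Omega_N$, and Eq. (16) gives $\bar\Sigma+1\ge c\,\Omega t$.

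If $\bar\Sigma\le1$, then $\mathcal Y\le Ce\le C$, so that $\Omega t\ge cN^{4/3}$. This is impossible for large $N$. Thus $\bar\Sigma\ge1$ and $J\ge c\,\Omega$, which is Eq. (4).

Statement (a) follows because $\mathcal Y\le C$ in that case.

For (c), Jensen's inequality gives $\mathcal Y\le Ce^{2/q}$, and Eq. (9) gives $e\le C(t/N^2)(1+\kappa)$. Equation (4) then implies

$$
\kappa^3(1+\kappa)^{2/q}\ge c\,(N^{q+4}/t^2)^{1/q}.
$$

In the stated range of $t$ we have $N^{q+4}/t^2\ge1$, and (c) follows.

For (b) we need an estimate of $\hat Y_n$ that does not involve $\mathcal Y$. The quadratic part of the potential energy in the variables $z$ is $\frac12z\cdot\mathcal Az$, where $\mathcal A\ge c$ uniformly in $N$. For any displacement $\psi$ that leaves all $x_n$ fixed, Newton's equations give

$$
\sum_i\psi_i\dot p_i=-\psi\cdot(\mathcal Az+f)+{\sum_i}'\psi_i(\xi_i-\gamma\dot z_i).
$$

Here $f=(\nabla\widetilde W_n)_n$, and the primed sum runs over the thermostatted atoms, with noises $\xi_i$. The transform of $\dot p_i$ is $i\omega m_i(\hat v_n+i\omega\hat z_i-\check z_i)-\check p_i$. In Euclidean norms over the whole waveguide, it follows that

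$$
\|\hat z\|\le C\big(\|\hat f\|+\|\hat\xi\|+\omega\|\hat v\|+\omega\|\hat z\|+\|\check z\|+\|\check p\|\big).
$$

For large $N$ the term $\omega\|\hat z\|$ is absorbed on the left. We now use $\sum_n|\hat Y_n|\le C\sqrt N\|\hat z\|$ and Eq. (13) in the definition of $D$:

$$
\begin{aligned}
D\le{}&C\omega^2\sqrt N\,\|\hat f\|+C(\omega^2\sqrt N+\omega^3N)(\|\hat\xi\|+D)\\
&+C\sqrt N\big(\|\check z\|+\|\check p\|+\|\check s\|\big).
\end{aligned}
$$

The factor $\omega^2\sqrt N+\omega^3N$ tends to zero uniformly for $\omega\le\Omega_N$, so $D$ is also absorbed on the left. Since $\|f\|^2\le Nb^2$, Eq. (10) gives

$$
\sum_k\langle D^2\rangle\le CN^2\big(\Omega^4t\,b^2+e/t\big)+o(1)\,L .
$$

The last term is negligible in Eq. (15). Thus Eq. (16) holds with $b^2$ in place of $\mathcal Y$. Taking $\Omega=\varepsilon N^{-2/3}$, or $\Omega=\Omega_N$ when $b=0$, proves (b). ∎

**TC from the Green–Kubo formula.** We now prove Theorem 2. The Hamiltonian flow acts unitarily on square-integrable functions in the Gibbs state. By the spectral theorem and the Cauchy–Schwarz inequality, every real observable $G$ with $G$ and $\dot G$ square integrable satisfies

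$$
\langle\mathcal JG\rangle^2\le NT^2\kappa_{GK}(N,\lambda)\Big(\lambda\,\mathrm{Var}\,G+\lambda^{-1}\langle\dot G^2\rangle\Big). \tag{17}
$$

We take $G$ to be the energy of the right-moving long waves.

In the Gibbs state the momenta, the $s_n$ and the vector $z$ are mutually independent. The momenta and the $s_n$ are centered Gaussian variables, with

$$
\langle s_ns_j\rangle=\langle v_nP_j\rangle=T\delta_{nj}.
$$

Subtract from each $Y_n$ its mean, which does not affect Eq. (2). Let $X$ be the vector of all the $P_n$, $v_n$, $s_n$ and $Y_n$. For every matrix $\mathcal M$, with Hilbert–Schmidt norm $\|\mathcal M\|_2$,

$$
\mathrm{Var}(X\cdot\mathcal MX)\le C\|\mathcal M\|_2^2 . \tag{18}
$$

For $M_0=1$ this holds because the sections are independent and have finite fourth moments. In the convex case $H$ is uniformly convex in $(p,s,z)$, and the Brascamp–Lieb inequality [22] gives $\mathrm{Var}\,F\le C\langle|\nabla F|^2\rangle$. Applied to linear forms, it bounds the covariance matrix of $X$. Applied to the quadratic form, it then gives Eq. (18).

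*Step 1: wave amplitudes.* Divide the waveguide into blocks of $\ell=\lceil1/\lambda\rceil$ sections, ignoring the remainder, and put $\Omega=\varepsilon\ell^{-1/2}$. For a block $I$, let $B_I$ be the set of frequencies in $[0,\Omega]$ at which it is transparent. For small $\varepsilon$, the Lemma shows that the measure $|B_I|$ has mean at least $\Omega/2$. By the law of large numbers, almost surely for every $\ell$ and all large $N$,

$$
\sum_I|B_I|\ge N\Omega/(4\ell). \tag{19}
$$

For $\omega\in B_I$, solve Eq. (6) starting from $(1,-1)$ at the left end of the block. The solution is bounded by $C$ in the block, and

$$
\mathrm{Re}\,\bar\sigma_n\alpha_n=\mathrm{Re}\,\bar\sigma_n\alpha_{n+1}=-1 . \tag{20}
$$

Choose an envelope $0\le\phi_n\le1$ with $|\phi_{n+1}-\phi_n|\le C/\ell$. It equals 1 on the middle half of the block, and vanishes outside the block and on two sections at each end. Define

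$$
g(\omega)=\sum_n\phi_n\big(\bar\alpha_nP_n+\bar\sigma_ns_n+i\omega\bar\alpha_nY_n\big).
$$

Summation by parts with Eqs. (2) and (6) gives the exact equation $\dot g=i\omega g+h$, where

$$
h(\omega)=\omega^2\sum_n\phi_n\bar\alpha_nY_n-\sum_n(\phi_{n+1}-\phi_n)\big(\bar\alpha_{n+1}s_n+\bar\sigma_nv_{n+1}\big). \tag{21}
$$

We set

$$
G=\sum_I\int_{B_I}|g|^2d\omega,\qquad\text{so that}\qquad \dot G=2\,\mathrm{Re}\sum_I\int_{B_I}\bar gh\,d\omega .
$$

*Step 2: overlap with the flux.* Write $\mathcal J=-\frac12\sum s_n(v_n+v_{n+1})+\mathcal J_\perp$. The remainder $\mathcal J_\perp$ is linear in the relative core velocities $\dot z_{a,n}$, with coefficients depending on $z$. These velocities are independent of all $P_j$ and of the coordinates, so $\mathcal J_\perp$ is uncorrelated with $G$.

For $j=n$ or $n+1$, Eq. (20) gives $\langle s_nv_j|g|^2\rangle=-2T^2\phi_n\phi_j$. Hence

$$
\langle\mathcal J|g|^2\rangle=T^2\sum_n\phi_n(\phi_n+\phi_{n+1})\ge c\ell ,
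$$

and Eq. (19) yields

$$
\langle\mathcal JG\rangle\ge cN\Omega . \tag{22}
$$

*Step 3: variances.* In one block, write $g=\mathbf g(\omega)\cdot X$ and $h=\mathbf h(\omega)\cdot X$. Regard $\mathbf g$ as the operator $f\mapsto\int_{B_I}f\,\mathbf g\,d\omega$ from $L^2(B_I)$ to coefficient vectors, and similarly for $\mathbf h$. Directly from the definitions,

$$
\|\mathbf g\|_2^2\le C\Omega\ell,\qquad\|\mathbf h\|_2^2\le C\Omega(\ell\Omega^4+1/\ell)\le C\Omega/\ell . \tag{23}
$$

We claim that the operator norm of $\mathbf g$ is at most $C$. For $f\in L^2(B_I)$, form the wave packet

$$
V_n(t)=\int_{B_I}f\alpha_ne^{i\omega t}d\omega,\qquad U_n(t)=\int_{B_I}f\sigma_ne^{i\omega t}d\omega .
$$

It obeys $\mu_n\dot V_n=U_n-U_{n-1}$ and $\dot U_n=V_{n+1}-V_n$. By Parseval's identity, $\int(|V_n|^2+|U_n|^2)dt\le C\|f\|^2$ for each $n$ in the block. The localized energy $E(t)=\sum\phi_n^2(\mu_n|V_n|^2+|U_n|^2)$ is therefore integrable over the real line. Its derivative is

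$$
\dot E=2\sum_n(\phi_n^2-\phi_{n+1}^2)\,\mathrm{Re}\,\bar U_nV_{n+1}.
$$

This sum has at most $\ell$ terms, with coefficients of size at most $C/\ell$. Hence $E(0)\le\int|\dot E|\,dt\le C\|f\|^2$. Applying this to $\bar f$ and to $\omega\bar f$ bounds all components of $\mathbf gf$, which proves the claim.

The matrices of the quadratic forms $\int|g|^2d\omega$ and $\int\bar gh\,d\omega$ are $\bar{\mathbf g}\mathbf g^{\mathsf T}$ and $\bar{\mathbf g}\mathbf h^{\mathsf T}$. By the claim, their Hilbert–Schmidt norms are at most $C\|\mathbf g\|_2$ and $C\|\mathbf h\|_2$. Different blocks involve disjoint components of $X$, so the squares of these norms add. Since $\langle\dot G\rangle=0$, Eqs. (18) and (23) give

$$
\mathrm{Var}\,G\le CN\Omega,\qquad\langle\dot G^2\rangle\le CN\Omega/\ell^2\le CN\Omega\lambda^2 .
$$

Inserting these bounds and Eq. (22) in Eq. (17), we obtain $\kappa_{GK}\ge c\,\Omega/\lambda\ge c\,\lambda^{-1/2}$. ∎

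The scope of these results is limited in three ways.

1. They are lower bounds, and we do not claim that the exponents are optimal. The constants depend on the size of the leads, so the theorems are compatible with a strong reduction of TC, and with a plateau, at accessible lengths.
2. For FPU leads the Green–Kubo bound and the finite-time bound (c) are unconditional, but divergence of the stationary TC follows only if $\mathcal Y=o(N)$.
3. Equation (2) requires that the only longitudinal bonds be the harmonic ones of the core. We have therefore treated the analytical model of Ref. [3] and its extension to wide cores. The ribbons simulated there also have longitudinal bonds in the rough layers and, in the nonlinear cases, an anharmonic core. They are not covered, and neither are the nonconfining Morse and rotational potentials.

In summary, finite side phonon leads do not turn a waveguide with harmonic longitudinal bonds into a normal heat conductor. Its Green–Kubo integral diverges at least as the square root of the cutoff time. For leads with bounded extension or bounded anharmonic forces, the TC measured between thermostats diverges at least as $N^{1/3}$, at any temperature difference and for almost every realization of the roughness. With harmonic leads and free ends, the TC grows at least as $(N/\ln N)^{1/2}$, so these waveguides are not thermal insulators either.

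---

[1] A. I. Hochbaum *et al.*, Nature **451**, 163 (2008).

[2] A. I. Boukai *et al.*, Nature **451**, 168 (2008).

[3] Yu. A. Kosevich and A. V. Savin, arXiv:0906.2545 (2009).

[4] Yu. A. Kosevich, Phys. Usp. **51**, 848 (2008).

[5] A. V. Savin, Yu. S. Kivshar, and B. Hu, Phys. Rev. B **82**, 195422 (2010).

[6] A. V. Savin, Yu. A. Kosevich, and A. Cantarero, Phys. Rev. B **86**, 064305 (2012).

[7] O. Narayan and S. Ramaswamy, Phys. Rev. Lett. **89**, 200601 (2002).

[8] H. Spohn, J. Stat. Phys. **154**, 1191 (2014).

[9] S. Lepri, R. Livi, and A. Politi, arXiv:2602.15512 (2026).

[10] R. J. Rubin and W. L. Greer, J. Math. Phys. **12**, 1686 (1971).

[11] T. Verheggen, Commun. Math. Phys. **68**, 69 (1979).

[12] O. Ajanki and F. Huveneers, Commun. Math. Phys. **301**, 841 (2011).

[13] G. Basile, C. Bernardin, and S. Olla, Phys. Rev. Lett. **96**, 204303 (2006).

[14] B. Doyon, J. Stat. Phys. **186**, 25 (2022).

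[15] J.-P. Eckmann, C.-A. Pillet, and L. Rey-Bellet, J. Stat. Phys. **95**, 305 (1999).

[16] C. Maes, K. Netočný, and M. Verschuere, J. Stat. Phys. **111**, 1219 (2003).

[17] É. Roldán and J. M. R. Parrondo, Phys. Rev. Lett. **105**, 150607 (2010).

[18] D. S. Seara, B. B. Machta, and M. P. Murrell, Nat. Commun. **12**, 392 (2021).

[19] P. Mazur, Physica **43**, 533 (1969).

[20] T. Prosen, Phys. Rev. E **89**, 012142 (2014).

[21] H. Matsuda and K. Ishii, Prog. Theor. Phys. Suppl. **45**, 56 (1970).

[22] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).
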